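\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title{Concentration estimates near criticality for radial Dirichlet and Neumann solutions, uniformly in the number of zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study radial solutions of $-\Delta u=|u|^{\frac4{n-2}-\eps}u$ with $m$ nodal regions in a ball of $\R^n$, $n\ge3$, under Dirichlet or Neumann conditions. We determine all zeros, critical points, critical values and slopes at zeros with a relative error $O(\eps)$ which is uniform in $m$. The formulas obtained by Grossi, Salda\~na and Tavares for fixed $m$ turn out to remain valid if and only if $m^2\eps|\log\eps|\to0$ when $n=3,4$, and if and only if $m^{n/2}\eps\to0$ when $n\ge5$. We also find their first corrections, a closed expression for the Dirichlet blow-up rate valid for every $m$, and a singular limit profile when $m\eps$ has a positive limit.
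\end{abstract}

\section{Introduction}

Let $n\ge3$, $\eps\in(0,\frac4{n-2})$, and let $B$ be the unit ball of $\R^n$. This paper concerns the radial classical solutions of
\begin{equation}\label{eq}
-\Delta u_\eps=|u_\eps|^{\frac4{n-2}-\eps}u_\eps\quad\text{in }B
\end{equation}
which satisfy one of the boundary conditions
\begin{align}
u_\eps&=0\quad\text{on }\partial B,\label{dbc}\\
\partial_ru_\eps&=0\quad\text{on }\partial B.\label{nbc}
\end{align}
They are rescaled pieces of the radial solution $w$ of
\begin{equation}\label{ws}
-\Delta w=|w|^{\frac4{n-2}-\eps}w\quad\text{in }\R^n,\qquad w(0)=1,
\end{equation}
and are determined up to sign by their number $m$ of nodal regions.

The blow-up rate of the positive Dirichlet solution as $\eps\to0$ was found by Atkinson and Peletier \cite{AP}; see \cite{BP,Han,Rey} for PDE proofs and general domains. Nodal Dirichlet solutions were described as towers of bubbles in \cite{CD,PW}, and their energy and Morse index were computed in \cite{DIP}. The closest work to ours is that of Grossi, Salda\~na and Tavares \cite{GST}. For both boundary conditions and each fixed $m$, they obtained the leading term of every zero, critical point, critical value and slope at a zero. Ianni and Salda\~na \cite{IS} proved the planar counterpart and studied the growth in $m$ of the limiting constants. In all these results the limit in the exponent is taken first. For a fixed nonlinearity, bounds on norms in terms of $m$ are due to Kajikiya \cite{Ka}. We know of no earlier sharp description when $m$ and $\eps$ vary together.

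Our purpose is to give such a description, with no relation imposed between $m$ and $\eps$. We need some notation. Set
\begin{gather*}
c:=\frac{n-2}2,\quad \nu:=\frac2{n-2}-\frac\eps2,\quad \mu:=\frac{\nu}{\nu+1},\quad \sigma:=\frac{(n-2)\eps}{4-(n-2)\eps},\quad a:=\frac1\nu=c(1+\sigma),\\
\Lambda:=(c^2(\nu+1))^{\frac1{2\nu}},\qquad \gamma_n:=(n(n-2))^{\frac{n-2}4},\qquad \kappa_n:=\frac{n-2}4\,\frac{\Gamma(\frac n2)^2}{\Gamma(n)}.
\end{gather*}
For $h\ge0$ let $y_+\ge1$ be the positive root of $P_h(y):=h+y^2-y^{2\nu+2}$, and put
\[
A(h):=4\int_0^{y_+}\!\sqrt{P_h}\,dy,\qquad T(h):=2\int_0^{y_+}\!\frac{dy}{\sqrt{P_h}},\qquad S(h):=\int_0^{h^{1/(2\nu+2)}}\!\frac{dy}{\sqrt{P_h}},
\]
the last two for $h>0$. These functions depend on $\eps$ through $\nu$. Since $A$ is positive, concave and sublinear (Proposition \ref{p:cons}), the rule
\begin{equation}\label{rec}
h_0=0,\qquad h_{j+1}-h_j=\sigma\big(A(h_j)+A(h_{j+1})\big)
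\end{equation}
defines a unique increasing sequence. Let $Q_0:=D_0:=1$ and, for $j\ge1$, define positive numbers by
\begin{equation}\label{RQ}
\begin{aligned}
R_j^{\,c}&:=\gamma_n\exp\Big(\sum_{i=1}^{j-1}T(h_i)+\frac{1+\sigma}2\,T(h_j)\Big),&\qquad Z_j&:=c\Lambda\sqrt{h_j},\\
Q_j^{\,c}&:=R_j^{\,c}\exp\big((1-\mu\sigma)S(h_j)\big),& D_j&:=\Lambda\big(h_je^{2\sigma S(h_j)}\big)^{\frac1{2\nu+2}}.
\end{aligned}
\end{equation}
Fix any $\bar\eps\in(0,\frac4{n-2})$. We write
\[
X\simeq_jY\qquad\text{if}\qquad \Big|\log\frac XY\Big|\le C\eta_j,\qquad \eta_j:=\min\Big\{\eps,\frac1{j+1}\Big\},
\]
where $C$ \emph{depends only on $n$ and $\bar\eps$}. The two main theorems read as follows.

\begin{theo}[Dirichlet case]\label{t:D}
Let $\eps\in(0,\bar\eps]$, $m\ge1$, and let $u_\eps$ be a radial solution of \eqref{eq}, \eqref{dbc} whose critical points $\delta_k$ and zeros $\rho_k$ are
$0=\delta_m<\rho_m<\dots<\delta_1<\rho_1=1$. Then, with $j=m-k$,
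\begin{align*}
|u_\eps(\delta_k)|&\simeq_j D_j\,(R_m/Q_j)^a&&\text{for }1\le k\le m,\\
\delta_k&\simeq_j Q_j/R_m&&\text{for }1\le k\le m-1,\\
|u_\eps'(\rho_k)|&\simeq_j Z_{j+1}\,(R_m/R_{j+1})^{a+1}&&\text{for }1\le k\le m,\\
\rho_k&\simeq_j R_{j+1}/R_m&&\text{for }1\le k\le m.
\end{align*}
\end{theo}

\begin{theo}[Neumann case]\label{t:N}
Let $\eps\in(0,\bar\eps]$, $m\ge2$, and let $u_\eps$ be a radial solution of \eqref{eq}, \eqref{nbc} whose critical points $\delta_k$ and zeros $\rho_k$ are
$0=\delta_m<\rho_{m-1}<\dots<\rho_1<\delta_1=1$. Then, with $j=m-k$,
\begin{align*}
|u_\eps(\delta_k)|&\simeq_j D_j\,(Q_{m-1}/Q_j)^a&&\text{for }1\le k\le m,\\
\delta_k&\simeq_j Q_j/Q_{m-1}&&\text{for }1\le k\le m-1,\\
|u_\eps'(\rho_k)|&\simeq_j Z_j\,(Q_{m-1}/R_j)^{a+1}&&\text{for }1\le k\le m-1,\\
\rho_k&\simeq_j R_j/Q_{m-1}&&\text{for }1\le k\le m-1.
\end{align*}
\end{theo}

The formulas are thus asymptotically exact as soon as $\eps\to0$ \emph{or} $m-k\to\infty$. For small $\eps$ the order $\eta_j$ of their error is attained for every $j\ge1$, see Remark \ref{r:opt}. We make no claim of uniformity in the linear limit $\bar\eps\to\frac4{n-2}$.

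At the price of a larger error, the recursion and the sum can be removed. Let $\Phi$ be the inverse of $h\mapsto\int_0^h\frac{dx}{2A(x)}$, so that $\Phi'=2A(\Phi)$ and $\Phi(0)=0$.

\begin{coro}[Closed form]\label{c:closed}
Let $0<\alpha<\min\{1,\frac2{n-2}\}$. As $\eps\to0$, uniformly in $m\ge1$, we have $h_m=(1+O(\eps^\alpha))\Phi(\sigma m)$ and
\begin{equation}\label{closed}
R_m^{\,a}=(1+O(\eps^\alpha))\,\gamma_n(\kappa_n\eps)^{\frac12}\,\frac{m^{m+\frac12}}{e^m\,m!}\left(\frac{A(\Phi(\sigma m))}{A(0)}\right)^{\frac2{(n-2)\eps}}.
\end{equation}
In particular, $|u_\eps(0)|$ is given by the right-hand side of \eqref{closed} in the Dirichlet case.
\end{coro}

To compare with \cite{GST}, let $Q_0^*:=D_0^*:=1$ and, for $j\ge1$,
\begin{equation}\label{star}
\begin{aligned}
(R_j^*)^c&:=\gamma_n\frac{\sqrt j}{j!}(\kappa_n\eps)^{\frac12-j},&\qquad Z_j^*&:=(n-2)\gamma_n(j\kappa_n\eps)^{\frac12},\\
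(Q_j^*)^c&:=(R_j^*)^c\,(j\kappa_n\eps)^{-\frac1n},& D_j^*&:=\gamma_n(j\kappa_n\eps)^{\frac{n-2}{2n}}.
\end{aligned}
\end{equation}
In Theorems \ref{t:D} and \ref{t:N}, replace \eqref{RQ} by \eqref{star}, $a$ by $c$, and $\simeq_j$ by $\sim$ (the quotient tends to $1$ as $\eps\to0$). We call the resulting statements the \emph{power laws}. The first one, for instance, is
\[
|u_\eps(\delta_k)|\sim\gamma_n\frac{\Gamma(m-k+1)}{m^{1/2}\,\Gamma(m)}(\kappa_n\eps)^{\frac12-k}.
\]
Theorems 1.1 and 1.2 of \cite{GST} assert precisely that the power laws hold for fixed $m$. The next result gives their exact range of validity. Put
\[
\omega_n(s):=s\log(2+\tfrac1s)\quad\text{if }n=3,4,\qquad \omega_n(s):=s^{\frac2{n-2}}\quad\text{if }n\ge5.
\]

\begin{coro}[Range of the power laws]\label{c:range}
Let $m=m_\eps$ and $1\le k_\eps\le m_\eps$. For either boundary condition, the power laws hold uniformly in $k\le k_\eps$ if and only if $k_\eps\,\omega_n(m_\eps\eps)\to0$. In particular, they hold uniformly in all $k$ if and only if
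\[
m_\eps^2\,\eps|\log\eps|\to0\quad(n=3,4),\qquad\qquad m_\eps^{n/2}\,\eps\to0\quad(n\ge5).
\]
\end{coro}

The error $O(\eps)$ also gives new information for fixed $m$. Let $0=s_1<r_1<s_2<r_2<\dots$ be the critical points and the zeros of $w$.

\begin{coro}[First corrections]\label{c:second}
Fix $j\ge1$. As $\eps\to0$,
\begin{align*}
\frac{s_{j+1}}{Q_j^*}&=1+\Big(\frac n{n-2}+o(1)\Big)(j\kappa_n\eps)^{\frac2n}&&\text{for }n\ge3,\\
\frac{r_j}{R_j^*}&=1-\frac{(2n-5)j^2-1}4\,\eps|\log\eps|+O(\eps)&&\text{for }n=3,4,\\
\frac{r_j}{R_j^*}&=1-\frac{b_n+o(1)}{n-2}\Big(j^{\frac2{n-2}}+2\sum_{i=1}^{j-1}i^{\frac2{n-2}}\Big)(\kappa_n\eps)^{\frac2{n-2}}&&\text{for }n\ge5,
\end{align*}
where $b_n:=-4^{\frac n{n-2}}\pi^{-\frac12}\,\Gamma(-\frac2{n-2})\,\Gamma(\frac32+\frac2{n-2})>0$.
\end{coro}

Finally, when $m$ is of order $1/\eps$ the solution no longer vanishes away from the origin, and its energy is no longer that of $m$ bubbles. We denote by $\Phi_0$, $\Lambda_0$ the values of $\Phi$, $\Lambda$ at $\eps=0$, and by $\mathcal S_n$ the best Sobolev constant.

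\begin{coro}[Limit profile and energy]\label{c:profile}
Let $u_\eps$ be as in Theorem \ref{t:D} or \ref{t:N}, positive near $\partial B$. If $\eps\to0$ and $\sigma m\to\bar s\in[0,\infty)$, then
\[
u_\eps(x)\to\Lambda_0|x|^{-c}\,y(c\log|x|)\quad\text{in }C^2_{loc}(\overline B\setminus\{0\}),\qquad\text{where }\ \ddot y=y-\tfrac n{n-2}|y|^{\frac4{n-2}}y,
\]
with $y(0)=0$, $\dot y(0)=-\Phi_0(\bar s)^{1/2}$ in the Dirichlet case and $y(0)=\dot y(0)=\Phi_0(\bar s)^{\frac{n-2}{2n}}$ in the Neumann case. For $\bar s>0$ the function $y$ is periodic and changes sign. In the Dirichlet case, uniformly in $m\ge1$,
\[
\int_B|\nabla u_\eps|^2\sim\frac{\Phi(\sigma m)}{2A(0)\sigma}\,\mathcal S_n^{n/2},
\]
and this is asymptotic to $m\mathcal S_n^{n/2}$ if and only if $m\eps\to0$.
\end{coro}

Let us describe the proof, which does not use the results of \cite{GST}. In the classical Emden--Fowler variables, $w$ becomes an orbit of a Hamiltonian system perturbed by $\sigma$ times the radial vector field. The orbit leaves a saddle and spirals to infinity. With the polar angle as independent variable, its energy solves a scalar equation with a concave right-hand side. Around each zero we expand the solution of this equation in the parameter $\sigma T(h)$, which is small both near the saddle and at infinity. By a reflection symmetry the quadratic terms nearly cancel between consecutive zeros. This leads to \eqref{rec}, with errors that can be summed over all zeros.

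Some of these ideas have a history. Ge, Jing and Pacard \cite{GJP} used the return map of the Emden--Fowler system for positive supercritical towers of fixed height. The equation $\Phi'=2A(\Phi)$ is the one predicted by the averaging method, and the matching of nearly homoclinic passages with averaged motion was carried out formally by Bourland and Haberman \cite{BH}. Neishtadt and Okunev \cite{NO} justified second-order averaging near separatrices of analytic Hamiltonians. Their phase estimate holds for energies $h>C\sigma$ and amounts to a time error $O(\sigma/h)$. That is of order one at the first zeros of $w$, while we need $O(\sigma)$ along the whole orbit.

Section \ref{s:cons} deals with the functions $A$, $T$, $S$ and $\Phi$, and Section \ref{s:zero} with the expansion around one zero. Theorems \ref{t:D} and \ref{t:N} are proved at the end of Section \ref{s:whole}, and the corollaries in Section \ref{s:rem}.

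\section{The conservative problem}\label{s:cons}

From now on $\eps\in(0,\bar\eps]$. The constants in $C$, $O(\cdot)$ and $\asymp$ (two-sided bounds) depend only on $n$ and $\bar\eps$, and on $\alpha$ where it appears. Note that $\sigma\asymp\eps$ and that $\nu$ stays in a compact subset of $(0,\infty)$. Let
\[
\ell(s):=\log(1+\tfrac1s),\qquad\text{so that}\qquad \ell(s)^2\le\frac C{s(1+s)}.
\]
The main goal of this section is the following.

\begin{prop}\label{p:cons}
The function $A$ is increasing and concave, $A'=T$, and
\begin{equation}\label{AT}
T(h)\asymp\log(1+h^{-\mu/2}),\qquad A(h)\asymp(1+h)^{1-\mu/2}.
\end{equation}
The function $\Phi$ is defined on $[0,\infty)$ and, for $s>0$ and $i=1,2$,
\begin{gather}
(1+\Phi(s))^{\mu/2}\asymp1+s,\qquad \Phi'(s)\asymp\frac{\Phi(s)}s,\qquad T(\Phi(s))\asymp\ell(s),\label{Phi1}\\
|(T\circ\Phi)^{(i)}(s)|\le\frac C{s^i(1+s)},\qquad |(S\circ\Phi)'(s)|\le\frac{C\ell(s)}s,\qquad |\Phi'''(s)|\le\frac{C\Phi'(s)}{s(1+s)}.\label{Phi2}
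\end{gather}
\end{prop}

The function $H(y,z):=z^2-y^2+|y|^{2\nu+2}$ is conserved by
\begin{equation}\label{ham}
\dot y=z,\qquad \dot z=y-(\nu+1)|y|^{2\nu}y,
\end{equation}
and $A(h)$ is the area of $\{H\le h\}$. For $h>0$ we parametrize $\{H=h\}$ by $(y,z)=\sqrt F(\sin\theta,\cos\theta)$, where $F=F(h,\theta)$ is the unique positive root of
\begin{equation}\label{F}
F\cos2\theta+F^{\nu+1}|\sin\theta|^{2\nu+2}=h.
\end{equation}
The function $F$ is even and $\pi$-periodic in $\theta$. Put $Y:=|y|^{2\nu+2}$ and $W:=h+\nu Y$, viewed as functions of $(h,\theta)$. Differentiating \eqref{F} we get
\begin{equation}\label{Fh}
F_h=\frac FW>0,\qquad F_{hh}=-\nu(\nu+1)\frac{FY}{W^3}\le0.
\end{equation}
We set $F(0,\theta):=\lim_{h\downarrow0}F(h,\theta)$, which vanishes for $|\theta|\le\frac\pi4$. For $\theta\in[0,\frac\pi2]$ let
\[
I(h,\theta):=\int_0^\theta F(h,\cdot),\qquad \tau(h,\theta):=\int_0^\theta F_h(h,\cdot).
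\]
Along \eqref{ham} we have $F\dot\theta=z\dot y-y\dot z=W$, so $\tau$ is the time elapsed since $y=0$. Hence $d\tau=dy/\sqrt{P_h(y)}$ and $dI=W\,d\tau$. Since $W$ increases on $[0,\frac\pi2]$, and $Y=h$ at $\theta=\frac\pi4$,
\begin{equation}\label{Itau}
I(h,\tfrac\pi2)=\tfrac12A(h),\qquad \tau(h,\tfrac\pi2)=\tfrac12T(h),\qquad \tau(h,\tfrac\pi4)=S(h),\qquad I\le\tfrac12T(h)W.
\end{equation}
The substitution $y=h^{1/(2\nu+2)}x$ gives $I(h,\frac\pi4)=h(S(h)+\nu G(h))$, where
\begin{equation}\label{SG}
S(h)=\int_0^1\!\frac{dx}{\sqrt{x^2+h^\mu(1-x^{2\nu+2})}},\qquad G(h):=\int_0^1\!\frac{x^{2\nu+2}\,dx}{\sqrt{x^2+h^\mu(1-x^{2\nu+2})}}\asymp(1+h)^{-\frac\mu2}.
\end{equation}
By \eqref{Fh} and \eqref{Itau}, $A$ is increasing and concave, with $A'=T$.

\begin{lemma}\label{l:mellin}
For $0<\operatorname{Re}\zeta<\frac\mu2$,
\[
\int_0^\infty h^{\zeta-1}T(h)\,dh=M(\zeta):=\frac1{\nu\sqrt\pi}\,\Gamma(\zeta)\,\Gamma\Big(\frac\zeta\nu\Big)\,\Gamma\Big(\frac12-\frac\zeta\mu\Big)\cos\frac{\pi\zeta}\nu.
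\]
\end{lemma}

\begin{proof}
It suffices to take $\zeta$ real. Since $T=A'$, the integral equals $\iint_{\{H>0\}}H^{\zeta-1}dy\,dz$. In the variables $p=y^2$, $x=z/y$ it becomes the integral of $[p(x^2-1+p^\nu)]^{\zeta-1}dp\,dx$ over the part of $(0,\infty)\times\R$ where the bracket is positive. Let $v:=\zeta/\mu=\zeta+\zeta/\nu$. Integrating first in $p$, separately for $|x|>1$ and $|x|<1$, we obtain, in terms of the beta function,
\[
\tfrac1\nu\,\mathrm B(\tfrac\zeta\nu,1-v)\,\mathrm B(v,\tfrac12-v)+\tfrac1\nu\,\mathrm B(\zeta,1-v)\,\mathrm B(v,\tfrac12).
\]
By the reflection formula this equals
\[
\frac{\Gamma(\zeta)\Gamma(\zeta/\nu)\Gamma(\frac12-v)}{\nu\sqrt\pi\,\sin\pi v}\Big(\sin\pi\zeta+\sin\frac{\pi\zeta}\nu\cos\pi v\Big).
\]
The last factor is $\sin(\pi v)\cos(\pi\zeta/\nu)$, because $\zeta=v-\zeta/\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cons}]
By Stirling's formula, $M$ decays exponentially in vertical strips, uniformly in $\nu$. In the inversion formula
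\begin{equation}\label{inv}
T(h)=\frac1{2\pi i}\int_{\operatorname{Re}\zeta=\mu/4}M(\zeta)h^{-\zeta}\,d\zeta
\end{equation}
we may therefore move the contour and apply $h\frac d{dh}$ under the integral. Near the origin, $M(\zeta)=\zeta^{-2}+\zeta^{-1}\log L+O(1)$ with $L:=4^{1/\mu}$. Moving to $\operatorname{Re}\zeta=-\beta$, with $\beta=\frac12\min\{1,\nu\}$, gives
\begin{equation}\label{T0}
T(h)=\log\frac Lh+T_0(h),\qquad |h^iT_0^{(i)}(h)|\le Ch^\beta\quad(i=0,1,2).
\end{equation}
Moving to $\operatorname{Re}\zeta=\mu$ we cross only the simple pole $\frac\mu2$, where $\cos\frac{\pi\zeta}\nu=\cos\frac\pi{2\nu+2}>0$. So $T(h)=bh^{-\mu/2}+O(h^{-\mu})$ with $b\asymp1$, and this expansion can also be differentiated. As $T$ is positive and nonincreasing, we obtain \eqref{AT} and
\[
|hT'(h)|+|h^2T''(h)|\le C(1+h)^{-\mu/2}.
\]
It follows that $\Phi^{-1}(h)\asymp h/A(h)$, which gives \eqref{Phi1}. The bounds \eqref{Phi2} follow from the chain rule, from $\Phi''=2(T\circ\Phi)\Phi'$, and from $|hS'(h)|\le S(h)\le T(h)$, see \eqref{SG}.
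\end{proof}

The next lemma is needed only for the corollaries. Let
\[
K:=\frac{2A(0)}L,\qquad q(s):=\frac{\Phi(s)}{2A(0)s},\qquad f(s):=T(\Phi(s))+\log(Ks)=T_0(\Phi(s))-\log q(s).
\]

\begin{lemma}\label{l:f}
Let $\alpha$ be as in Corollary \ref{c:closed} and let $\eps$ be small.
\begin{itemize}
\item[(i)] $K\sigma=\kappa_n\eps(1+O(\eps))$. Moreover $q(s)\ge1+C^{-1}\min\{s,1\}$ for $s>0$, and $q(s)=1+s|\log s|+O(s)$ for $s\le1$.
\item[(ii)] $f(0^+)=0$ and $|f''(s)|\le Cs^{\alpha-2}$ for $s>0$.
\item[(iii)] As $s\to0$ with $\sigma\le s$,
\[
f(s)=-(2n-5)s|\log s|+O(s)\ \ (n=3,4),\qquad f(s)=-(b_n+o(1))(Ks)^{\frac2{n-2}}\ \ (n\ge5).
\]
\item[(iv)] $S(h)=-\frac\mu2\log\frac hL+(\frac1\mu+o(1))(\frac hL)^\mu$ as $h,\eps\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $A(0)=\frac2\nu\mathrm B(\frac1\nu,\frac32)$, $\frac1\nu=c+O(\eps)$ and $\sigma=\frac c2\eps+O(\eps^2)$. So $K\sigma/\eps=2c^2\mathrm B(c,\frac32)4^{-c-1}+O(\eps)$, and the main term is $\kappa_n$ by the duplication formula. The claims on $q$ follow from
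\[
q(s)=\int_0^1\frac{\Phi'(sx)}{\Phi'(0)}\,dx=\int_0^1\exp\Big(2\int_0^{sx}T\circ\Phi\Big)dx,
\]
from \eqref{Phi1}, and from $T(\Phi(s))=|\log s|+O(1)$ for $s\le1$.

(ii) The same formula gives $|q'|\le C\ell(s)$ and $|q''|\le C/s$ for $s\le1$. For small $\eps$, \eqref{T0} holds with $\beta=\alpha$. This proves the claim for $s\le1$. For $s\ge1$, \eqref{Phi2} gives $|f''|\le Cs^{-2}$.

(iii) Here $h=\Phi(s)=LKs\,q(s)\ge\eps/C$, so $h^{O(\eps)}=1+O(\eps|\log\eps|)$. We move the contour in \eqref{inv} further to the left. If $n=3$, the first pole is at most simple and lies at $-1$, so $T_0(h)=O(h)$. If $n\ge5$, it lies at $-\nu$, and
\[
T_0(h)=\big(\pi^{-\frac12}\Gamma(-\nu)\Gamma(\nu+\tfrac32)+o(1)\big)h^\nu,\qquad L^\nu=4^{\nu+1}.
\]
If $n=4$, then $\nu=1-\frac\eps2$ and $M(\zeta)=g(\zeta)/((\zeta+1)(\zeta+\nu))$, where $g$ is holomorphic and bounded in a fixed neighborhood of $-1$, with $g(-1)=-\frac34+O(\eps)$. Therefore
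\[
T_0(h)=\frac{g(-\nu)h^\nu-g(-1)h}{1-\nu}+O(h^{3/2})=-\tfrac34h|\log h|+O(h),
\]
and $2A(0)=\frac83+O(\eps)$. In all three cases we conclude by (i).

(iv) By \eqref{SG} and dominated convergence, $S(h)-\operatorname{arsinh}(h^{-\mu/2})=(\frac1{4\nu}+o(1))h^\mu$. Indeed, the difference of the integrands, divided by $h^\mu$, is nonnegative, bounded by $\frac12x^{2\nu-1}$, and asymptotic to this bound. Now use $\operatorname{arsinh}(h^{-\mu/2})=\log(2h^{-\mu/2})+\frac14h^\mu+O(h^{2\mu})$ and $L^\mu=4$.
\end{proof}

\section{The solution around one zero}\label{s:zero}

The solution $w$ of \eqref{ws} is global, since $(w')^2+|w|^{2\nu+2}/(\nu+1)$ is nonincreasing. Define
\[
t:=c\log r,\qquad y:=\Lambda^{-1}r^aw(r),\qquad z:=\Lambda^{-1}r^a\big(w(r)+c^{-1}rw'(r)\big).
\]
Then \eqref{ws} becomes
\[
\dot y=z+\sigma y,\qquad \dot z=y-(\nu+1)|y|^{2\nu}y+\sigma z,
\]
and $E:=H(y,z)$ satisfies
\begin{equation}\label{poho}
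\dot E=2\sigma\big(E+\nu|y|^{2\nu+2}\big)=2\sigma(z\dot y-y\dot z).
\end{equation}
The first equality is the radial Pohozaev identity. As $t\to-\infty$ we have $y=O(e^{(1+\sigma)t})$ and $z/y\to1$, so $e^{-2\sigma t}E\to0$. By \eqref{poho}, $E>0$ for all $t$, and the polar angle $\theta$ of $(y,z)$ increases strictly from $\theta(-\infty)=\frac\pi4$. As functions of $\theta$, the energy and the time solve
\begin{equation}\label{scalar}
\frac{dE}{d\theta}=2\sigma F(E,\theta),\qquad \frac{dt}{d\theta}=F_h(E,\theta).
\end{equation}
Since $E$ increases and $F$ is concave in $h$, the derivative $dt/d\theta$ is bounded from any given time on. Thus $\theta$ runs through all of $(\frac\pi4,\infty)$. We set $E=0$ on $[0,\frac\pi4]$, so that the first equation in \eqref{scalar} holds on $[0,\infty)$. Let $E_j:=E(j\pi)$ for $j\ge0$.

Zeros of $w$ correspond to $y=0$, and positive critical points to $y=z$. Hence, for $j\ge1$,
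\begin{equation}\label{dict}
\begin{aligned}
c\log r_j&=t(j\pi),&\qquad r_j^{a+1}|w'(r_j)|&=c\Lambda\sqrt{E_j},\\
c\log s_{j+1}&=t(j\pi+\tfrac\pi4),& s_{j+1}^a|w(s_{j+1})|&=\Lambda E(j\pi+\tfrac\pi4)^{\frac1{2\nu+2}}.
\end{aligned}
\end{equation}
This section is devoted to the following expansions.

\begin{prop}\label{p:zero}
There are $c_1=c_1(n,\bar\eps)>0$ and $V\in C^1(0,\infty)$, with $|V'|\le CT^2$, such that the following holds. If $j\ge1$ and $\sigma T(E_j)\le c_1$, then, with $A,T,S,G,V$ evaluated at $E_j$,
\begin{align}
E(j\pi\pm\tfrac\pi2)&=E_j\pm\sigma A+\sigma^2V+O(\sigma^3T^2A),\label{z1}\\
\log E(j\pi+\tfrac\pi4)&=\log E_j+2\sigma(S+\nu G)+O(\sigma^2T^2),\label{z2}\\
t(j\pi+\tfrac\pi2)-t(j\pi-\tfrac\pi2)&=T+O(\sigma^2T^3),\label{z3}\\
t(j\pi)-t(j\pi-\tfrac\pi2)&=\tfrac{1+\sigma}2T+O(\sigma G+\sigma^2T^3),\label{z4}\\
t(j\pi+\tfrac\pi4)-t(j\pi)&=(1-\mu\sigma)S+O(\sigma G+\sigma^2T^3).\label{z5}
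\end{align}
Furthermore, for small $\eps$,
\begin{equation}\label{z6}
E(\tfrac\pi2)=\sigma A(0)+\sigma^2V(\sigma^4)+O(\sigma^3\log^2\sigma).
\end{equation}
\end{prop}

To control the remainders we let the perturbation parameter be complex. For $h>0$ and $\theta\in[0,\frac\pi2]$ consider
\begin{equation}\label{ivp}
\partial_\theta\Psi=2\lambda F(\Psi,\theta),\qquad \partial_\theta\Theta=F_h(\Psi,\theta),\qquad \Psi|_{\theta=0}=h,\quad\Theta|_{\theta=0}=0.
\end{equation}

\begin{lemma}\label{l:cauchy}
There is $c_1>0$ such that, if $\lambda\in\R$, $|\lambda|T(h)\le c_1$, and $(\Psi,\Theta)$ solves \eqref{ivp} with $\Psi>0$, then
\[
\Psi=h+2\lambda I+\lambda^2\Psi_2+O(|\lambda|^3T^2I),\qquad \Theta=\tau+\lambda\Theta_1+O(\lambda^2T^3).
\]
Here $T=T(h)$, and $\Psi_2:=4\int_0^\theta F_hI$ and $\Theta_1:=2\int_0^\theta F_{hh}I$ satisfy $|\Psi_2|\le CTI$ and $|\Theta_1|\le CT^2$.
\end{lemma}

\begin{proof}
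Let $F,Y,W$ be evaluated at $(h,\theta)$. The number $\widetilde F=F\cdot(1+\zeta)$ solves \eqref{F} with right-hand side $h'$ exactly when
\[
\zeta+\frac YW\big[(1+\zeta)^{\nu+1}-1-(\nu+1)\zeta\big]=\frac{h'-h}W.
\]
The bracket is $O(\zeta^2)$ and $0\le Y/W\le1/\nu$. By the contraction principle there is $c_0>0$, independent of $h$, $\theta$ and $\eps$, such that this equation has a solution which is holomorphic in the complex disc $|h'-h|<c_0W$, continuous in $\theta$, real for real $h'$, and satisfies $|\zeta|\le\frac12$ and $|\partial_{h'}\zeta|\le2/W$. In this disc,
\[
|\widetilde F|\le2F,\qquad |\partial_{h'}\widetilde F|\le2F_h,
\]
and $\widetilde F=F(h',\theta)$ if $h'>0$, by uniqueness of the positive root.

Solve \eqref{ivp} with $\widetilde F$ in place of $F$ and with complex $\lambda$, $|\lambda|<c_0/(2T)$. As long as $\Psi$ is in the disc, \eqref{Itau} gives
\[
|\Psi-h|\le4|\lambda|I\le2|\lambda|TW<c_0W,\qquad|\Theta|\le2\tau\le T.
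\]
So the solution exists on $[0,\frac\pi2]$ and is holomorphic in $\lambda$. For real $\lambda$ it agrees with any positive solution of \eqref{ivp}, by local uniqueness. The first Taylor coefficients are found by differentiating \eqref{ivp} at $\lambda=0$. Cauchy's estimates for $(\Psi-h)/\lambda$ and $\Theta$ give the bounds, with $c_1=c_0/4$.
\end{proof}

\begin{lemma}\label{l:theta}
For all $h>0$, $\ \Theta_1(h,\frac\pi2)=-\frac12T(h)+O(G(h))$ and $\Theta_1(h,\frac\pi4)=-\mu S(h)+O(G(h))$.
\end{lemma}

\begin{proof}
For $h\ge1$ we have $S\le T\asymp G\le C$, so all terms are $O(G)$. Let $h\le1$, so that $G\asymp1$ and $y_+\le C$. We integrate along \eqref{ham}. By \eqref{Fh},
\[
\frac{d\Theta_1}{d\tau}=-2\nu(\nu+1)\frac{YI}{W^2},\qquad \frac d{d\tau}\frac IW=1-2\nu(\nu+1)\frac{YI}{W^2}\,\frac zy.
\]
Since $|z/y-1|=|h-Y|/(y(y+z))\le CW/y^2$, we get
\begin{equation}\label{th1}
\Big|\Theta_1+\tau-\frac IW\Big|\le C\int_0^{T/2}y^{2\nu}\frac IW\,d\tau.
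\end{equation}
For $0<x<y\le y_+$ we have $P_h(x)/x^2\ge y_+^{2\nu}-x^{2\nu}\ge1-(x/y)^{2\nu}$. Hence
\[
\int_0^yx^\beta P_h(x)^{-1/2}\,dx\le Cy^\beta\qquad\text{for }\beta\in\{2\nu,2\nu+2\}.
\]
In particular $I=h\tau+O(Y)$. As $y^{2\nu}=Y^\mu$ and $h^{1-\mu}Y^\mu\le CW$, the integrand in \eqref{th1} is at most $C(h^\mu T+y^{2\nu})$. So the right-hand side of \eqref{th1} is at most $C(h^\mu T^2+1)\le C$. It remains to note that $I/W=O(1)$ at $\theta=\frac\pi2$, while $I/W=(S+\nu G)/(\nu+1)$ at $\theta=\frac\pi4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:zero}]
Let $V(h):=\Psi_2(h,\frac\pi2)$. Then $V'=2\Theta_1(h,\frac\pi2)+\frac12T^2=O(T^2)$. Since $F$ is even and $\pi$-periodic, the pair
\[
\Psi=E(j\pi\pm\theta),\qquad\Theta=\pm\big(t(j\pi\pm\theta)-t(j\pi)\big)
\]
solves \eqref{ivp} with $h=E_j$ and $\lambda=\pm\sigma$. Lemmas \ref{l:cauchy} and \ref{l:theta} now give \eqref{z1}--\eqref{z5}.

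For \eqref{z6}, let $\Psi$ solve \eqref{ivp} with $h=\sigma^4$ and $\lambda=\sigma$, and put $d:=\Psi-E$ on $[0,\frac\pi2]$. As $F$ is increasing, $d\ge h$. By concavity,
\[
\frac{d'}d=2\sigma\,\frac{F(E+d,\theta)-F(E,\theta)}d\le2\sigma\,\frac{F(h,\theta)-F(0,\theta)}h.
\]
Thus $0\le d(\frac\pi2)\le h\exp\big(\sigma(A(h)-A(0))/h\big)\le C\sigma^4$, because $A(h)-A(0)\le Ch|\log h|$. Lemma \ref{l:cauchy} applies to $\Psi$ for small $\eps$, and \eqref{z6} follows.
\end{proof}

\section{The radial problem in the whole space}\label{s:whole}

Theorems \ref{t:D} and \ref{t:N} will follow by scaling from the next statement.

\begin{prop}\label{p:whole}
There is a number $\Omega=\Omega(n,\eps)$ with $|\Omega|\le C\eps$ such that, for all $j\ge1$,
\[
r_j\simeq_je^\Omega R_j,\qquad s_{j+1}\simeq_je^\Omega Q_j,\qquad r_j^{a+1}|w'(r_j)|\simeq_jZ_j,\qquad s_{j+1}^a|w(s_{j+1})|\simeq_jD_j.
\]
\end{prop}

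We write $x_j:=\Phi^{-1}(E_j)$, $\xi_j:=\Phi^{-1}(h_j)$ and $\ell_j:=\ell(\sigma j)$.

\begin{lemma}\label{l:apriori}
For $j\ge0$ we have $x_{j+1}-x_j\asymp\xi_{j+1}-\xi_j\asymp\sigma$ and $A(E_{j+1})\asymp A(E_j)$. Consequently, for $j\ge1$,
\[
x_j\asymp\xi_j\asymp\sigma j,\qquad T(E_j)\asymp T(h_j)\asymp\ell_j\asymp\ell_{j+1},\qquad \sigma G(E_j)\asymp\frac\sigma{1+\sigma j}\asymp\eta_j.
\]
\end{lemma}

\begin{proof}
By \eqref{scalar} and monotonicity,
\[
2\sigma A(E_j)\le E_{j+1}-E_j\le2\sigma A(E_{j+1}).
\]
By \eqref{AT}, $2\sigma A(h)\le\frac h2+C$. So $1+E_{j+1}\le C(1+E_j)$ and $A(E_{j+1})\le CA(E_j)$. Therefore $x_{j+1}-x_j=\int_{E_j}^{E_{j+1}}\frac{dh}{2A(h)}\asymp\sigma$. The sequence $h_j$ satisfies the same two inequalities, by \eqref{rec}. The remaining claims follow from \eqref{Phi1} and \eqref{SG}.
\end{proof}

In particular $\sigma T(E_j)\le C\min\{\sigma\ell(\sigma),1/j\}$. So there are a small $\eps_0$ and an integer $j_0$, depending only on $n$ and $\bar\eps$, such that Proposition \ref{p:zero} applies whenever $\eps\le\eps_0$ or $j\ge j_0$. The remaining pairs $(\eps,j)$ lie in a compact set. On it, all terms in \eqref{z1}--\eqref{z5} are continuous in $\eps$, because $\dot\theta>0$, and the error bounds are bounded away from zero. After enlarging the constants, \eqref{z1}--\eqref{z5} therefore hold for all $\eps\le\bar\eps$ and $j\ge1$.

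\begin{lemma}\label{l:step}
For $j\ge0$,
\begin{gather}
E_{j+1}-E_j=\sigma\big(A(E_j)+A(E_{j+1})\big)\big(1+O(\sigma^2\ell_{j+1}^2)\big),\label{step}\\
|x_{j+1}-x_j-\sigma|+|\xi_{j+1}-\xi_j-\sigma|\le\frac{C\sigma^2}{(j+1)(1+\sigma j)}.\label{step2}
\end{gather}
\end{lemma}

\begin{proof}
For $j\ge1$, compute $E(j\pi+\frac\pi2)$ from \eqref{z1}, once with index $j$ and once with index $j+1$. The two quadratic terms differ by
\[
\sigma^2|V(E_{j+1})-V(E_j)|\le C\sigma^2\ell_j^2(E_{j+1}-E_j)\le C\sigma^3\ell_j^2A(E_j),
\]
and \eqref{step} follows. For $j=0$ and $\eps\le\eps_0$, use \eqref{z6} for the first expression, together with $|V(E_1)-V(\sigma^4)|\le C\int_0^{C\sigma}T^2\le C\sigma\ell_1^2$. For $j=0$ and $\eps\ge\eps_0$, \eqref{step} is contained in Lemma \ref{l:apriori}.

Next we use the error formula of the trapezoidal rule,
\begin{equation}\label{trap}
(x'-x)\big(g(x)+g(x')\big)-2\int_x^{x'}g=\int_x^{x'}(s-x)(x'-s)g''(s)\,ds.
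\end{equation}
For $g=\Phi'=2A(\Phi)$, which is increasing, \eqref{Phi2} gives
\[
\Big|x'-x-\frac{\Phi(x')-\Phi(x)}{A(\Phi(x))+A(\Phi(x'))}\Big|\le C\int_x^{x'}\frac{(s-x)(x'-s)}{s(1+s)}\,ds\qquad(0\le x<x').
\]
Take $(x,x')=(\xi_j,\xi_{j+1})$ or $(x_j,x_{j+1})$. By Lemma \ref{l:apriori}, the integral is bounded by the right-hand side of \eqref{step2}, also for $j=0$. The quotient on the left equals $\sigma$ in the first case and $\sigma+O(\sigma^3\ell_{j+1}^2)$ in the second. Since $\ell(s)^2\le C/(s(1+s))$, we get \eqref{step2}.
\end{proof}

\begin{lemma}\label{l:stab}
Let $\varphi(s):=\min\{s^{-1/2},s^{-2}\}$. For all $j\ge1$,
\[
\Big|\log\frac{E_j}{h_j}\Big|\le C\sqrt\sigma\,\eta_j,\qquad |S(E_j)-S(h_j)|\le C\eta_j,\qquad |T(E_j)-T(h_j)|\le C\sigma^2\varphi(\sigma j).
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{xxi}
|x_j-\xi_j|\le C\sigma^2\min\{1,\sqrt{\sigma j}\}.
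\end{equation}
If $\eps$ is bounded away from zero, it is enough to sum \eqref{step2}. Let $\eps$ be small, $J:=\lceil1/\sigma\rceil$ and $d_j:=|E_j-h_j|$. For $j\le J$ we have $A(E_j)\le C$, and $\sigma\ell_j\le\sigma\ell_1$ is small. Subtracting \eqref{rec} from \eqref{step} and using $A'=T$, we get
\[
d_0=0,\qquad d_{j+1}\le(1+C\sigma\ell_{j+1})\,d_j+C\sigma^3\ell_{j+1}^2\qquad(0\le j<J).
\]
Now $\sigma\sum_{i\le J}\ell_i\le\int_0^2\ell\le C$ and $\sigma\sum_{i\le j}\ell_i^2\le\int_0^{\sigma j}\ell^2\le C\sqrt{\sigma j}$. Hence $d_j\le C\sigma^2\sqrt{\sigma j}$. As $\Phi^{-1}$ is Lipschitz, \eqref{xxi} holds for $j\le J$. For $j>J$, \eqref{step2} gives
\[
|x_j-\xi_j|\le|x_J-\xi_J|+C\sigma\sum_{i\ge J}i^{-2}\le C\sigma^2.
\]
This proves \eqref{xxi}. By \eqref{Phi1} and \eqref{Phi2}, between $x_j$ and $\xi_j$ the derivatives of $\log\Phi$, $S\circ\Phi$ and $T\circ\Phi$ are bounded by $\frac C{\sigma j}$, $\frac{C\ell_j}{\sigma j}$ and $\frac C{\sigma j(1+\sigma j)}$, respectively. Multiplying by \eqref{xxi} gives the three claims.
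\end{proof}

\begin{proof}[Proof of Proposition \ref{p:whole}]
We first locate the initial time $t(\frac\pi2)=c\log r_*$, where $r_*$ is the first zero of $w+c^{-1}rw'$. For $\eps=0$ the solution of \eqref{ws} is $U=(1+\frac{r^2}{n(n-2)})^{-c}>0$, and
\[
U+c^{-1}rU'=U\,\frac{n(n-2)-r^2}{n(n-2)+r^2}
\]
has a single, simple zero. Gronwall's inequality for the integral form of \eqref{ws} gives $w=U+O(\eps)$ in $C^1([0,n])$. Hence $r_*=\sqrt{n(n-2)}+O(\eps)$, that is,
\[
t(\tfrac\pi2)=\log\gamma_n+O(\eps).
\]
By continuity this extends from small $\eps$ to all $\eps\le\bar\eps$.

Let $e_i:=t(i\pi+\frac\pi2)-t(i\pi-\frac\pi2)-T(h_i)$. By \eqref{z3}, Lemma \ref{l:stab} and $\ell^3\le C\varphi$, we have $|e_i|\le C\sigma^2\varphi(\sigma i)$. Moreover,
\begin{equation}\label{tail}
\sum_{i\ge j}\sigma^2\varphi(\sigma i)\le\min\Big\{\sigma\int_0^\infty\varphi,\ \sum_{i\ge j}i^{-2}\Big\}\le C\eta_j.
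\end{equation}
Define $c\,\Omega:=t(\frac\pi2)-\log\gamma_n+\sum_{i\ge1}e_i$. Then $\Omega=O(\eps)$ and
\[
t(j\pi-\tfrac\pi2)=\log\gamma_n+c\,\Omega+\sum_{i=1}^{j-1}T(h_i)+O(\eta_j).
\]
By Lemma \ref{l:apriori} and \eqref{tail}, the quantities $\sigma G$, $\sigma^2T^2$ and $\sigma^2T^3$ at $E_j$ are $O(\eta_j)$. By Lemma \ref{l:stab}, we may replace $E_j$ by $h_j$ in the main terms of \eqref{z2}, \eqref{z4} and \eqref{z5} at the cost $O(\eta_j)$. The four claims now follow from \eqref{dict} and \eqref{RQ}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:D} and \ref{t:N}]
By uniqueness for the radial initial value problem, $u_\eps(r)=\pm b^aw(br)$ for some $b>0$. Counting zeros gives $b=r_m$ in the Dirichlet case and $b=s_m$ in the Neumann case. With $j=m-k$ we have $\delta_k=s_{j+1}/b$ in both cases, while $\rho_k=r_{j+1}/b$ in the first and $\rho_k=r_j/b$ in the second. The scaling preserves the products $r^a|w|$ and $r^{a+1}|w'|$. We insert Proposition \ref{p:whole} and use that $\eta_j$ is nonincreasing. The factor $e^\Omega$ cancels in every formula except $|u_\eps(0)|=b^a$. There $j=0$, and $\Omega=O(\eps)=O(\eta_0)$.
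\end{proof}

\section{Remarks and consequences}\label{s:rem}

In this section $\eps$ is small, and $\sum_{i\le j}'$ denotes a sum over $1\le i\le j$ whose last term is halved.

\begin{proof}[Proof of Corollary \ref{c:closed}]
Summing \eqref{step2} gives
\begin{equation}\label{xi}
|\xi_j-\sigma j|\le C\sigma^2\log\big(2\min\{j,\sigma^{-1}\}\big).
\end{equation}
By \eqref{Phi1} and \eqref{Phi2}, $h_j=\Phi(\sigma j)(1+O(\sigma|\log\sigma|))$ and
\[
\sum_{i\ge1}|T(h_i)-T(\Phi(\sigma i))|\le C\sigma|\log\sigma|\sum_{i\ge1}\frac1{i(1+\sigma i)}\le C\sigma\log^2\sigma.
\]
Since $T(\Phi(s))=f(s)-\log(Ks)$, we obtain, uniformly in $j$,
\begin{equation}\label{Rf}
c\log R_j=\log\Big(\gamma_n\frac{\sqrt j}{j!}(K\sigma)^{\frac12-j}\Big)+\sideset{}{'}\sum_{i\le j}f(\sigma i)+O(\sigma\log^2\sigma).
\end{equation}
Apply \eqref{trap} to $g(x)=f(\sigma x)$ on each interval $[i-1,i]$. By Lemma \ref{l:f}(ii) the error is at most $C\sigma^\alpha i^{\alpha-2}$, also for $i=1$, and this is summable. Hence
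\[
\sideset{}{'}\sum_{i\le j}f(\sigma i)=\frac1\sigma\int_0^{\sigma j}f+O(\sigma^\alpha)=\frac1{2\sigma}\log\frac{A(\Phi(\sigma j))}{A(0)}+j\log(K\sigma j)-j+O(\sigma^\alpha),
\]
where we used $(\log A\circ\Phi)'=2T\circ\Phi$. Insert this in \eqref{Rf} and multiply by $1+\sigma$. Then \eqref{closed} follows from Lemma \ref{l:f}(i), from $\frac{1+\sigma}{2\sigma}=\frac2{(n-2)\eps}$, and from $j^{j+1/2}e^{-j}/j!\asymp1$.
\end{proof}

By this corollary and Lemma \ref{l:f}(i), uniformly in $j\ge1$,
\begin{equation}\label{hq}
h_j\sim L\,j\kappa_n\eps\,q(\sigma j),\qquad L\to2^n,\qquad\Lambda\to2^{-c}\gamma_n,\qquad \sigma S(h_j)\to0.
\end{equation}

\begin{proof}[Proof of Corollary \ref{c:range}]
The condition $k_\eps\omega_n(m\eps)\to0$ implies $m\eps\to0$. We claim that so do the power laws with $k=1$. Suppose that $m\eps$ stays away from zero along a sequence. In the Dirichlet case, \eqref{hq} gives $|u_\eps'(1)|/Z_m^*\sim q(\sigma m)^{1/2}$. In the Neumann case $h_{m-1}$ stays away from zero and $\frac1{2\nu+2}$ decreases to $\frac{n-2}{2n}$, so
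\[
|u_\eps(1)|/D^*_{m-1}\ge(1+o(1))\,q(\sigma(m-1))^{\frac{n-2}{2n}}.
\]
By Lemma \ref{l:f}(i), neither quotient tends to $1$. This proves the claim.

We may therefore assume that $m\eps\to0$. By \eqref{hq} and Lemma \ref{l:f}(i), (iv), uniformly in $1\le j\le m$,
\[
Z_j\sim Z_j^*,\qquad D_j\sim D_j^*,\qquad Q_j/R_j\sim Q_j^*/R_j^*.
\]
Since $j\log(K\sigma/(\kappa_n\eps))=O(m\eps)$ and $f(\sigma j)=o(1)$, \eqref{Rf} gives
\[
c\log(R_j/R_j^*)=\sum_{i=1}^jf(\sigma i)+o(1).
\]
Also $\sigma(|\log R_j|+|\log Q_j|)\le C\sigma+C\int_0^{\sigma m}\ell\to0$, so replacing $a$ by $c$ changes the formulas by a factor $1+o(1)$. By Theorems \ref{t:D} and \ref{t:N}, the logarithm of the quotient of the two sides of a power law with index $k$ is therefore
\[
\beta\sum_{i=m-k+1}^mf(\sigma i)+o(1),
\]
uniformly in $k$. Here $\beta=1$ for critical values, $\beta=-1/c$ for critical points and zeros, and $\beta=1+1/c$ for slopes.

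By Lemma \ref{l:f}(iii), $-f(\sigma i)\asymp\omega_n(\sigma i)$ for $1\le i\le m$. The function $\omega_n$ is increasing, $\omega_n(s/2)\asymp\omega_n(s)$, and at least half of the indices in the sum are not smaller than $m/2$. So the absolute value of the sum is comparable to $k\,\omega_n(m\eps)$, which proves the equivalence. For the last statement take $k_\eps=m$. When $n=3,4$, each of the two conditions forces $m\le\eps^{-1/2}$, and then $\log(2+\frac1{m\eps})\asymp|\log\eps|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:second}]
Here constants may depend on $j$. By \eqref{xi}, $T(h_i)=T(\Phi(\sigma i))+O(\eps)$ for $i\le j$. So Proposition \ref{p:whole} and Lemma \ref{l:f}(i) give
\[
c\log\frac{r_j}{R_j^*}=\sideset{}{'}\sum_{i\le j}f(\sigma i)+\frac\sigma2|\log\eps|+O(\eps).
\]
The formulas for $r_j$ follow from Lemma \ref{l:f}(iii), since $\sum_{i\le j}'i=j^2/2$ and $\sigma/c=\eps/2+O(\eps^2)$. Next, $h_j/L=j\kappa_n\eps(1+O(\eps|\log\eps|))$ and $\mu=\frac2n+O(\eps)$. By Proposition \ref{p:whole} and Lemma \ref{l:f}(iv),
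\[
c\log\frac{s_{j+1}}{r_j}=-\frac1n\log(j\kappa_n\eps)+\Big(\frac n2+o(1)\Big)(j\kappa_n\eps)^{\frac2n}.
\]
As $r_j/R_j^*=1+o(\eps^{2/n})$, the formula for $s_{j+1}$ follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:profile}]
By Corollary \ref{c:closed}, $h_m$ and $h_{m-1}$ tend to $\Phi_0(\bar s)$. By Theorems \ref{t:D} and \ref{t:N} with $k=1$, the data $(u_\eps(1),u_\eps'(1))$ converge to those of the stated limit. That limit solves the radial equation with $\eps=0$ on $(0,\infty)$, so the convergence follows from continuous dependence. For $\bar s>0$ the orbit of $y$ is the closed curve $\{H=\Phi_0(\bar s)\}$, which surrounds the origin.

In the Dirichlet case the Pohozaev identity reads
\[
\Big(\frac n{2\nu+2}-\frac{n-2}2\Big)\int_B|\nabla u_\eps|^2=\frac12|\partial B|\,u_\eps'(1)^2.
\]
The bracket is asymptotic to $\frac{(n-2)^2}{4n}\eps$, and $u_\eps'(1)^2\sim(Z_m^*)^2q(\sigma m)$ by \eqref{hq}. So the energy is asymptotic to $m\,q(\sigma m)$ times
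\[
2n\gamma_n^2\kappa_n|\partial B|=\int_{\R^n}U^{\frac{2n}{n-2}}=\mathcal S_n^{n/2}.
\]
By Lemma \ref{l:f}(i), $q(\sigma m)\to1$ if and only if $m\eps\to0$.
\end{proof}

\begin{remark}\label{r:opt}
The error bound for the formulas of Theorems \ref{t:D} and \ref{t:N} cannot be improved. Let $j=m-k\ge1$. By \eqref{dict}, \eqref{z2}, Lemmas \ref{l:apriori} and \ref{l:stab}, and $\sigma^2\ell_j^2\le C\sqrt\sigma\,\eta_j$, we have for small $\eps$
\[
\log\frac{\delta_k^{\,a}\,|u_\eps(\delta_k)|}{D_j}=\mu\sigma G(E_j)+O(\sqrt\sigma\,\eta_j)\asymp\eta_j.
\]
Hence, for every such $m$ and $k$, at least one of the formulas for $\delta_k$ and $|u_\eps(\delta_k)|$ has a relative error of exact order $\eta_j$.
\end{remark}

\end{document}
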